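# Hopf links and Hopf invariants in a quenched Raman lattice with any number of bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a two-band lattice is quenched from a polarized state, the preimages of two Bloch vectors are linked in $(k_x,k_y,t)$ space, and the linking number is the post-quench Chern number [J. Yu, arXiv:1804.10358]. With $N\ge3$ bands there is no Bloch sphere, and the motion is generally aperiodic. We show that the links survive. We prove that the three-dimensional winding number of an $N\times N$ matrix field is a signed sum of $2N-3$ ordinary linking numbers between the vortex lines of its minors. After a quench, this sum equals the Chern number of the bands below a gap. If at each quasimomentum the gap exceeds the spread of the levels on either side of it, the lines are those of the actual evolution, without band flattening. For every other gapped spectrum they follow from the propagator at one time. For nondegenerate bands, we further show that $N+1$ tomographic snapshots of one generic initial state, trivial or topological, give a single Hopf link for each gap and determine all Chern numbers.

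## I. Introduction

Chern bands have been engineered for cold atoms in shaken lattices [1] and in Raman lattices [2], and their topology can be read from a quench. Wang *et al.* showed that a two-band system released from a trivial state defines a map $T^3\to S^2$ whose Hopf invariant is the post-quench Chern number [3]. Yu gave a shorter proof, together with a protocol for measuring the links and the invariant in a Raman lattice [4]. The links have been observed [5,6].

For two bands, the restriction on the initial state has since been lifted. With initial and final Chern numbers $C_i$ and $C$, the linking invariant is $C-C_i$ modulo $2C_i$ [7]. The full difference follows from the winding number of a loop unitary [8] or, for special quenches, from links [9]. Wu, Yang and Li extended the loop unitary to any number of bands [10]. Their invariant is built from the full propagator of a flattened Hamiltonian, and they argued that a multiband linking description would need objects of dimension three or more. Integral formulas are also known for Hopf invariants of flag manifolds [11]. Other quench probes use time-averaged spin textures [12] or address the Euler class of real three-band models [13].

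To our knowledge, however, the Hopf link has had no counterpart for general multiband Chern insulators. There are two obstacles. First, the state lives in $\mathbb{CP}^{N-1}$, which has $\pi_3=0$ for $N\ge3$, and the preimage of a point is generically empty. Second, no rescaling of time makes several incommensurate frequencies periodic. We overcome both by following the vortex lines of determinants of the measured states. Each of our constructions reduces to that of Refs. [3,4] for $N=2$.

Section II states the results, gives an example and explains what must be measured. Section III contains the proofs, and Sec. IV concludes.

## II. Hopf links in a multiband Raman lattice

### A. The $N$-band model and its quench dynamics

Let $H(\mathbf k)$ be a smooth, periodic, Hermitian $N\times N$ matrix acting on $N$ spin states, with eigenvalues $E_1\le\dots\le E_N$. For a chosen $r$, define at each quasimomentum

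$$g=E_{r+1}-E_r,\qquad w=\max(E_r-E_1,\;E_N-E_{r+1}).\tag{1}$$

We assume $g>0$ everywhere. Bands on the same side of the gap may touch. Let $P$ project onto the lowest $r$ bands, and let $Q=1-P$. The Chern number is

$$C=\frac1{2\pi i}\int_{\rm BZ}{\rm Tr}\,(P\,dP\wedge dP).\tag{2}$$

With this sign, the quantum anomalous Hall (QAH) model $\mathbf h\cdot\boldsymbol\sigma$ with $\mathbf h=(\sin k_x,\sin k_y,M-\cos k_x-\cos k_y)$ has $C=1$ for $0<M<2$. We take $(k_x,k_y,t)$ to be right-handed.

Atoms prepared in the $l$th spin state evolve into the $l$th column of $U(\mathbf k,t)=e^{-iH(\mathbf k)t}$. We will also use a short time $\tau$, with $\tau(E_N-E_1)<\pi$ everywhere, and a smooth energy $\mu(\mathbf k)$ inside the gap. These define

$$U_\tau=e^{-i(H-\mu)\tau},\qquad K=\tfrac i2\,(U_\tau-U_\tau^\dagger)=\sin[(H-\mu)\tau].\tag{3}$$

The matrix $K$ is negative definite on the range of $P$ and positive definite on the range of $Q$.

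### B. Measuring the Chern number from linked vortex lines

The vortex lines of a complex function $f$ are its zeros, oriented along $\nabla{\rm Re}f\times\nabla{\rm Im}f$. Their linking number with the vortex lines of another function $f'$ is

$${\rm Lk}(f,f')=\frac1{2\pi}\oint_{f=0}d\arg f'.\tag{4}$$

By Stokes' theorem, this counts the signed passages of the lines $f'=0$ through a surface bounded by $f=0$.

For an invertible matrix $U$, we use two families of minors:

- $\Delta_j$ has rows and columns $1,\dots,j$, with $\Delta_0=1$.
- $F_j$ has rows $1,\dots,j-1,j+1$ and columns $1,\dots,j$.

For $j$ fermions filling the first $j$ spin states, $\Delta_j$ is the return amplitude, and $F_j$ is the amplitude for promoting the last fermion by one level. Both can be computed from single-atom data.

Let $Z_j$ be the zero set of $\Delta_j$. We call $U$ *generic* if $Z_1,\dots,Z_{N-1}$ are mutually disjoint and $\nabla{\rm Re}\Delta_j\times\nabla{\rm Im}\Delta_j\neq0$ on each $Z_j$. This can always be arranged, because $GU$ is generic for almost every constant matrix $G$ (Sec. III A), and $G$ is just a linear map applied to the measured vectors. Where needed, such a $G$ close to the identity is understood.

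Our central quantity is

$$\mathcal L[U]=\sum_{j=1}^{N-1}{\rm Lk}(\Delta_j,F_j)-\sum_{j=1}^{N-2}{\rm Lk}(\Delta_j,\Delta_{j+1}).\tag{5}$$

For $N=2$ it is the linking number of the two trajectories of maximal spin imbalance studied in Ref. [4]. We will prove the following.

**(i) Real-time links.** *Suppose that $w<g$ at every $\mathbf k$, and let $T(\mathbf k)$ be any smooth function with*

$$gT>\pi,\qquad wT<\pi,\qquad (E_N-E_1)T<3\pi.\tag{6}$$

*Then no $Z_j$ meets $t=0$ or $t=T(\mathbf k)$, and the lines between these two surfaces satisfy*

$$\mathcal L[e^{-iHt}]=C.\tag{7}$$

Since $E_N-E_1\le g+2w$, the choice $T=2\pi/(g+w)$ obeys Eq. (6), and it can be smoothed if necessary. The condition $w<g$ compares levels at the same $\mathbf k$, so it allows strong dispersion and incommensurate frequencies. The state need not return to itself at $t=T$, and the spectrum need only be known well enough to satisfy three inequalities. For $N=2$ the condition always holds.

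**(ii) Arbitrary spectra.** *For every gapped $H$, including degenerate ones,*

$$\mathcal L\big[\cos(\tilde t/2)-i\sin(\tilde t/2)\,K\big]=C,\qquad 0\le\tilde t\le2\pi.\tag{8}$$

For $H=\mathbf h\cdot\boldsymbol\sigma$ and $\mu=0$, the matrix in Eq. (8) is proportional to $e^{-iHt}$ with $\tan(ht)=\sin(h\tau)\tan(\tilde t/2)$, where $h=|\mathbf h|$. Thus $\tilde t$ generalizes the rescaled time of Ref. [4].

### C. A single Hopf link from a single initial state

The two-band protocol needs only one initial state, and this feature can also be kept. Let $\psi_0(\mathbf k)$ be a smooth family of states with Chern number $C_i$, written in local gauges if $C_i\ne0$. From the snapshots $\psi_m=U_\tau^m\psi_0$, form

$$W=\det(\psi_0,\dots,\psi_{N-1}),\qquad D=(-1)^r\det\big[\langle\psi_m|K|\psi_n\rangle\big]_{m,n=0}^{N-2}.\tag{9}$$

The function $D$ is real. It needs only overlaps of snapshots, because

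$$\langle\psi_m|K|\psi_n\rangle=\tfrac i2\big(\langle\psi_m|\psi_{n+1}\rangle-\langle\psi_{m+1}|\psi_n\rangle\big).$$

The determinant $W$ vanishes where an eigenstate of $H$ is *dark*, that is, orthogonal to $\psi_0$. We combine the two functions into a spinor and a Bloch vector:

$$\zeta(\mathbf k,\tilde t)=\frac1{\mathcal N}\begin{pmatrix}\cos(\tilde t/2)+iD\sin(\tilde t/2)\\ W\sin(\tilde t/2)\end{pmatrix},\qquad \mathbf n=\zeta^\dagger\boldsymbol\sigma\zeta,\tag{10}$$

where $\mathcal N$ is the norm. For $0<\tilde t<2\pi$, the preimage of the north pole consists of the static lines $W=0$. The preimage of the south pole consists of the rings $D=0$ at $\tilde t=\pi$.

**(iii) One initial state.** *Suppose that $\psi_0,\dots,\psi_{N-2}$ are linearly independent at every $\mathbf k$, and that $W$ has isolated zeros $\mathbf k_\nu$ with phase windings $q_\nu$. Then $W$ and $D$ have no common zero, and*

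$$\sum_\nu q_\nu=NC_i,\qquad -\!\!\sum_{\nu:\,D(\mathbf k_\nu)<0}\!\!q_\nu=C-rC_i.\tag{11}$$

*The second expression is the linking number of the rings with the static lines, counted through the surface $D<0$. If $C_i=0$, then in any smooth periodic gauge for $\psi_0$ the vector $\mathbf n$ is a smooth map $T^3\to S^2$ with Hopf invariant*

$$I_H=C.\tag{12}$$

No relation between $w$ and $g$ is needed here. Since the vortices of $W$ do not depend on $r$, one data set serves every gap.

If the bands are nondegenerate, which is the generic case in two dimensions, the hypotheses hold after almost any $\mathbf k$-independent unitary rotation of $\psi_0$ (Sec. III C). Some hypothesis of this kind is unavoidable. If $H=H_1\oplus H_2$ and $\psi_0$ lies in the first block, the snapshots carry no information about $H_2$.

As an example, couple one spin state of the QAH model to a third level with a radio-frequency (rf) field $\Omega>0$:

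$$H=\begin{pmatrix}0&\Omega&0\\ \Omega&h_z&h_x-ih_y\\0&h_x+ih_y&-h_z\end{pmatrix},\qquad \psi_0=\begin{pmatrix}1\\0\\0\end{pmatrix}.\tag{13}$$

The state $\psi_0$ is never an eigenstate, so $\psi_0$ and $\psi_1$ are independent. By the Vandermonde formula, $W$ is a nowhere vanishing multiple of $\det(\psi_0,H\psi_0,H^2\psi_0)=\Omega^2(h_x+ih_y)$. Its zeros have $q=+1$ at $(0,0)$ and $(\pi,\pi)$, and $q=-1$ at $(\pi,0)$ and $(0,\pi)$. Elsewhere $H$ is an irreducible tridiagonal matrix and has no degeneracy.

At the four zeros the dark energy is $-h_z$. It is the lowest level for $h_z>\Omega/\sqrt2$, the highest for $h_z<-\Omega/\sqrt2$, and the middle one in between. For $|M|<\Omega/\sqrt2<2-|M|$, Eq. (11) therefore gives $C=-1$ for $r=1$ and $C=+1$ for $r=2$. One quench reveals the band Chern numbers $(-1,2,-1)$.

### D. Rf pulses, tomography and the unmeasured phases

Following Ref. [4], $\pi/2$ rf pulses on pairs of spin states, followed by spin-resolved time-of-flight imaging, give the state at each $(\mathbf k,t)$ up to a phase. These data suffice for all three results.

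For (i), only the first $N-1$ columns of $U$ enter. Their phases can be fixed by parallel transport in $t$, starting from $t=0$. The columns so obtained differ from the true ones by factors $e^{i\chi_l}$ with single-valued $\chi_l(\mathbf k,t)$, which drop out of Eq. (4).

For (ii), the last column follows from orthogonality. One more initial state, the equal superposition, fixes the relative phases of the columns at time $\tau$. The eigenvalues of the resulting matrix lie on an arc shorter than $\pi$, so their order is unambiguous. Rotating a point of the $r$th gap to $1$ gives $U_\tau$.

For (iii), the overlap $\langle\psi_m|\psi_{m+1}\rangle=\langle\psi_0|U_\tau|\psi_0\rangle$ is independent of $m$. It is nonzero, because it is a weighted average of points on that arc. Call its phase $\varphi$. Choosing successive overlaps to be positive gives the vectors $\psi'_m=e^{-im\varphi}\psi_m$, which already yield the vortices of $W$. Wherever $W\ne0$,

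$$e^{-i\varphi}U_\tau=(\psi'_1,\dots,\psi'_N)\,(\psi'_0,\dots,\psi'_{N-1})^{-1}.\tag{14}$$

The eigenvalues of this matrix locate the gap. This fixes $\varphi$, and hence $D$, and both extend to the zeros of $W$ by continuity. Thus $N+1$ snapshots suffice, without separate spectroscopy. Equation (14) is a form of quench tomography in the spirit of Ref. [14].

## III. The Hopf invariant of the multiband quench dynamics

### A. The dynamical Hopf invariant as a sum of linking numbers

Let $U$ be a smooth field of invertible matrices on a closed oriented three-manifold. The winding number

$$I[U]=\frac1{24\pi^2}\int{\rm Tr}\,(U^{-1}dU)^3\tag{15}$$

is a homotopy invariant. Its density is additive over diagonal blocks, vanishes for $1\times1$ blocks, and is unchanged when $U$ is multiplied by a scalar phase. For an $SU(2)$ matrix with first column $\zeta=(\sqrt{1-x}\,e^{i\phi_1},\sqrt x\,e^{i\phi_2})^T$, substitution gives

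$$\frac{{\rm Tr}\,(U^{-1}dU)^3}{24\pi^2}=\frac{d\phi_1\wedge dx\wedge d\phi_2}{4\pi^2}=A\wedge dA,\qquad A=\frac i{2\pi}\zeta^\dagger d\zeta.\tag{16}$$

This is the known identification of $I$ with the Hopf invariant for $N=2$ [8,15]. We now prove that, for all $N$ and all generic $U$,

$$I[U]=\mathcal L[U].\tag{17}$$

The coefficients in Eq. (5) are those of the Weyl-invariant quadratic form of $SU(N)$, which plays a related role in algebraic $K$-theory [16]. The proof does not use that theory. It deforms $U$ until the density is confined to thin disjoint tubes around the $Z_j$.

*Gaussian elimination.* Away from all $Z_j$ there is a unique smooth factorization $U=L\Sigma R$. Here $\Sigma$ is diagonal, and $L$ and $R$ are lower and upper triangular with unit diagonal.

In the tube around $Z_j$, only $\Delta_j$ vanishes. Elimination with one $2\times2$ pivot then gives $U=L_jBR_j$, with all factors smooth throughout the tube. Again $L_j$ and $R_j$ are unit triangular. The matrix $B$ is diagonal except for a block $b$ in rows and columns $j,j+1$. By the Schur complement formula,

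$$b=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix},\qquad \alpha=\frac{\Delta_j}{\Delta_{j-1}},\quad\gamma=\frac{F_j}{\Delta_{j-1}},\quad\det b=\frac{\Delta_{j+1}}{\Delta_{j-1}}.\tag{18}$$

On $Z_j$ we have $-\beta\gamma=\det b\neq0$. Hence $F_j\ne0$ there, and Eq. (5) is well defined. We take the tube thin enough that $\gamma\neq0$ throughout it.

Let $\ell(y)$ be the identity matrix with an extra entry $y$ at position $(j+1,j)$. In the tube but off $Z_j$, uniqueness of the factorization implies

$$L=L_j\,\ell(\gamma/\alpha),\qquad R=\ell(\beta/\alpha)^TR_j.$$

*Removing the triangular factors.* Choose a smooth function $0\le\rho\le1$ that vanishes near $Z_j$ and equals $1$ near the wall of the tube. Set

$$\tilde L=L_j\,\ell(\rho\gamma/\alpha),\qquad\tilde R=\ell(\rho\beta/\alpha)^TR_j\tag{19}$$

inside the tubes, and $\tilde L=L$, $\tilde R=R$ outside. These unit triangular fields are smooth everywhere, and linear interpolation contracts them to the identity. Hence $\tilde U=\tilde L^{-1}U\tilde R^{-1}$ has $I[\tilde U]=I[U]$.

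Outside the tubes $\tilde U$ is diagonal. Inside a tube it has a single $2\times2$ block, with first column $(\alpha,(1-\rho)\gamma)^T$ and determinant $\det b$. Gram–Schmidt orthonormalization of the columns is a further homotopy. It preserves the block structure, the direction of that column and the phase of that determinant.

*The contribution of one tube.* Locally, divide the resulting unitary block by a square root of its determinant. Then Eq. (16) applies with

$$\phi_1=\arg\alpha-\tfrac12\arg\det b,\qquad\phi_2=\arg\gamma-\tfrac12\arg\det b.\tag{20}$$

The differentials of these angles do not depend on the choice of root. Moreover, $x=1$ on $Z_j$ and $x=0$ on the wall.

Let $\mathcal T$ be the boundary of a much thinner tube around $Z_j$. The angle $\phi_1$ winds once around each meridian of $\mathcal T$, while $d\phi_2$ is closed and smooth in the whole tube. Therefore

$$\int_{\mathcal T}d\phi_1\wedge d\phi_2=2\pi\oint_{Z_j}d\phi_2.\tag{21}$$

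Now write $d\phi_1\wedge dx\wedge d\phi_2=-d(x\,d\phi_1\wedge d\phi_2)$, apply Stokes' theorem between $\mathcal T$ and the wall, and shrink $\mathcal T$ onto $Z_j$. By Eqs. (18), (20) and (21), the tube contributes

$$\frac1{2\pi}\oint_{Z_j}d\phi_2={\rm Lk}(\Delta_j,F_j)-\tfrac12{\rm Lk}(\Delta_j,\Delta_{j-1})-\tfrac12{\rm Lk}(\Delta_j,\Delta_{j+1}).\tag{22}$$

*Summing the tubes.* Apply Stokes' theorem to the closed form $d\arg\Delta_j\wedge d\arg\Delta_{j+1}$ outside the tubes around $Z_j$ and $Z_{j+1}$. Evaluating the boundary terms as in Eq. (21) gives

$${\rm Lk}(\Delta_j,\Delta_{j+1})={\rm Lk}(\Delta_{j+1},\Delta_j).$$

Since $\Delta_0$ and $\Delta_N$ have no zeros, the terms containing them vanish. Every other neighboring pair occurs twice in the sum of Eq. (22) over $j$. This proves Eq. (17).

*Genericity.* The $\Delta_j$ are distinct irreducible polynomials in the matrix entries. The matrices at which two of them vanish, or one vanishes together with its differential, thus form an algebraic set of real codimension at least four. The map sending $G$ and a point $p$ to $GU(p)$ is a submersion onto $GL_N(\mathbb C)$. By the parametric transversality theorem [17], for almost every $G$ the three-dimensional field $GU$ misses that set and is transverse to each hypersurface $\Delta_j=0$. Finally, $I[GU]=I[U]$.

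As a check, consider the spin-1 model $H=\mathbf h\cdot\mathbf S$ over its period $2\pi/h$. Let $(a,c)^T$ be the first column of the spin-$\frac12$ propagator, and let $C_{1/2}$ be the Chern number of the spin-$\frac12$ model. All four minors are quadratic forms in $(a,c)$. For generic $G$, each therefore vanishes on the preimages of two Bloch vectors of the two-band quench, and every linking number in Eq. (5) is $4C_{1/2}$. This gives $\mathcal L=(4+4-4)C_{1/2}$. It agrees with Eq. (15), whose trace is four times larger for spin 1 than for spin $\frac12$. The second sum in Eq. (5) is thus essential.

### B. Relation to the Chern number

We first recall the winding number of a flat loop [10,18]. Let $V_0=Q+zP$, with $z=e^{is}$ and $0\le s\le2\pi$. Then

$$V_0^{-1}dV_0=iP\,ds+(z-1)(\bar z\,P\,dP\,Q+Q\,dP\,P),$$

$${\rm Tr}\,(V_0^{-1}dV_0)^3=-3i\,|z-1|^2\,ds\wedge{\rm Tr}\,(P\,dP\wedge dP).$$

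Since $\int|z-1|^2ds=4\pi$, we have $I[V_0]=C$.

Next, consider any loop $V=e^{\Lambda(\mathbf k,s)}$ with a continuous logarithm satisfying

$$\Lambda(\mathbf k,0)=0,\qquad\Lambda(\mathbf k,2\pi)=-2\pi iQ.\tag{23}$$

Interpolating linearly between $\Lambda$ and $-isQ$ deforms $V$, through loops, into $e^{-is}V_0$. Hence $I[V]=C$ as well.

To prove (i), put $y_a=E_aT$ for $a\le r$ and $y_a=E_aT-2\pi$ for $a>r$. Two of these numbers from the same group differ by at most $wT<\pi$. For $a\le r<b$, Eq. (6) gives

$$-\pi<gT-2\pi\le y_b-y_a\le(E_N-E_1)T-2\pi<\pi.\tag{24}$$

There is thus a smooth $\theta(\mathbf k)$ with $|y_a-\theta|<\pi/2$ for all $a$.

Let $V=e^{i\theta t/T}e^{-iHt}$ for $0\le t\le T$. The prefactor changes neither the vortex lines nor their linking numbers. At $t=T$, the unitary $V$ has eigenvalues $e^{-i(y_a-\theta)}$ in the right half-plane, so its Hermitian part is positive definite. Close the path with the segment

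$$(1-\lambda)\,V(\mathbf k,T)+\lambda,\qquad0\le\lambda\le1.\tag{25}$$

Along this segment the Hermitian part stays positive definite, and so does that of every leading principal submatrix. Consequently **no $\Delta_j$ vanishes on the segment**. By compactness, the same holds after multiplication by any $G$ close enough to the identity.

All the lines $Z_j$ of the closed loop therefore belong to the physical evolution $0<t<T$. They bound surfaces there, because Eq. (25) shows that $\Delta_j$ has a single-valued phase at $t=T$, as it does at $t=0$. The two corners of the loop lie away from the lines and can be smoothed by reparametrization.

The loop has a continuous logarithm. It is $-i(H-\theta/T)t$ during the evolution, and the principal logarithm of Eq. (25) minus $2\pi iQ$ on the segment. This satisfies Eq. (23), so $I[V]=C$. Equation (17) then gives Eq. (7).

To prove (ii), multiply the matrix in Eq. (8) by $e^{-i\tilde t/2}$, which makes it a loop. Its eigenvalues are $e^{-i\tilde t/2}[\cos(\tilde t/2)-i\kappa\sin(\tilde t/2)]$, where $\kappa\ne0$ runs over the eigenvalues of $K$. They never vanish. Their arguments change by $0$ for $\kappa<0$ and by $-2\pi$ for $\kappa>0$. Thus Eq. (23) holds again, and Eq. (17) gives Eq. (8).

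### C. Chern–Simons density from a single initial state

We now prove (iii). At a zero of $W$, the vector $\psi_{N-1}$ lies in the $(N-1)$-dimensional span $\mathcal V$ of $\psi_0,\dots,\psi_{N-2}$. Hence $\mathcal V$ is invariant under $U_\tau$. It is also invariant under $H$, which is a function of $U_\tau$ by our choice of $\tau$. Its orthogonal complement is therefore spanned by a single dark eigenstate.

The restriction $K|_{\mathcal V}$ is invertible. It has $r-1$ negative eigenvalues if the dark state lies below the gap, and $r$ otherwise. The determinant in the definition of $D$ equals $\det(K|_{\mathcal V})$ times a positive Gram determinant. So, at every zero of $W$,

$$D<0\ \text{ if the dark state is below the gap},\qquad D>0\ \text{ if it is above}.\tag{26}$$

In particular, $W$ and $D$ never vanish together, and $\mathcal N>0$ in Eq. (10).

To count the zeros, choose local smooth orthonormal frames for the ranges of $P$ and $Q$, and assemble them into a unitary matrix $O$. In these frames, define

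$$W_-=\det(P\psi_0,\dots,P\psi_{r-1}),\qquad W_+=\det(Q\psi_0,\dots,Q\psi_{N-r-1}).$$

With $z_a=e^{-i(E_a-\mu)\tau}$, we have

$$W=\det O\;\,W_-W_+\prod_{a\le r<b}(z_b-z_a).\tag{27}$$

In an eigenbasis, where $\psi_0$ has components $c_a$, this is the Vandermonde identity $\det(c_az_a^m)=\prod_ac_a\prod_{a<b}(z_b-z_a)$. It holds in any frames, because $\det O\,W_-W_+$ does not depend on their choice.

The last factor in Eq. (27) is continuous, and the gap keeps it nonzero. The factor $W_-$ vanishes exactly when there is a dark state below the gap, and $W_+$ exactly when there is one above it. By Eq. (26), the zeros of $W$ with $D<0$ are precisely the zeros of $W_-$, with the same phase windings.

We now use Kohmoto's rule that the zeros of a section of a line bundle count its Chern number [19]; see Ref. [20] for recent applications. In the convention of Eq. (2), it says that a function which transforms under gauge changes like an overlap $\langle u|v\rangle$ has total winding $C_v-C_u$.

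The determinant $W_-$ transforms with $r$ powers of the phase of $\psi_0$ and with the inverse determinant of a change of frame for $P$. Its total winding is thus $rC_i-C$. The determinant $W$ transforms with $N$ powers of the phase of $\psi_0$, so its total winding is $NC_i$. This proves Eq. (11).

The rings $\zeta_1=0$ are oriented along $-\hat t\times\nabla D$, that is, clockwise around the region $D<0$. The second expression in Eq. (11) is therefore their linking number with the lines $W=0$.

If $C_i=0$, a smooth periodic gauge exists. Since $\zeta(\tilde t+2\pi)=-\zeta(\tilde t)$, both $\mathbf n$ and $A=\frac i{2\pi}\zeta^\dagger d\zeta$ are smooth on $T^3$. Apply Eqs. (16) and (17) to $e^{-i\tilde t/2}$ times the $SU(2)$ matrix with first column $\zeta$. We obtain

$$I_H=\int A\wedge dA={\rm Lk}(\zeta_1,\zeta_2)=C.\tag{28}$$

If zero is a critical value of $D$, we first shift $D$ by a small constant, which changes neither $I_H$ nor the signs in Eq. (26). This proves Eq. (12). By Whitehead's formula [21], the preimages of any two regular values of $\mathbf n$ are linked $C$ times.

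The Chern–Simons density in Eq. (28) is a local function of $W$, $D$ and their derivatives, so the nonlocal reconstruction of $A$ used in Ref. [4] is not needed. Errors in $(W,D)$ of norm below $\min_{\mathbf k}\sqrt{|W|^2+D^2}$ leave $I_H$ unchanged, because linear interpolation removes them without creating a common zero.

It remains to check that the hypotheses of (iii) are generic for nondegenerate bands $u_a$. Replace $\psi_0$ by $G\psi_0$ with $G\in U(N)$. The amplitudes $c_a=\langle u_a|G\psi_0\rangle$ then define, in local gauges, a submersion from $(G,\mathbf k)$ onto the unit sphere of $\mathbb C^N$. The condition $c_a=0$ has codimension two, and $c_a=c_b=0$ has codimension four. By transversality [17], for almost every $G$ each $c_a$ has isolated zeros and no two amplitudes vanish together. Since the $z_a$ are distinct, the Vandermonde identity gives both hypotheses.

## IV. Conclusion and outlook

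We have extended the equality of linking number, Hopf invariant and Chern number from two bands to any number of bands. Ordinary links of curves suffice. They appear in the unprocessed time evolution when $w<g$, and they can be built from the propagator at one time for every gapped spectrum. For nondegenerate bands, one generic initial state reduces them to a single Hopf link per gap.

Equation (17) holds for any generic matrix field on a closed oriented three-manifold. It therefore also expresses the Floquet winding number [18] and the $N$-band Hopf invariant [11] through links.

Our results concern clean, noninteracting systems. In (ii) and (iii), $\tilde t$ is an auxiliary time when $N\ge3$. Whether links of the unprocessed evolution give $C$ for all spectra remains open. The determinants can also become small as $N$ grows, so the best choice of $\tau$ and $\psi_0$ in the presence of noise deserves further study.
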